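# Polarons in the radio-frequency spectrum of a two-dimensional Fermi mixture: a proof at weak coupling and the leading corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the radio-frequency spectrum of a two-dimensional Fermi mixture with zero-range attraction converges, at weak coupling, to the spectrum of noninteracting polarons. The result covers the 50-50 mixture, pulses that transfer any fraction of the atoms, and interactions among all three hyperfine states. The error bound is uniform in the system size and in the short-distance cutoff. A separate second-order calculation gives, in closed form, the displacement of the line from the polaron resonance and its width.

---

Radio-frequency (rf) spectroscopy is a principal probe of pairing in two-dimensional (2D) Fermi gases, where any attraction binds a dimer. Zhang *et al.* [1] drove the $2\to3$ transition in a 50-50 mixture of states 1 and 2 of $^6$Li. With the Fermi energy above the dimer binding energies, the resonance did not lie at the dimer frequency. It was fitted instead by

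$$\omega_p=E_p(3,1)-E_p(2,1),$$

where $E_p(j,1)$ is the variational energy [2] of a single atom in state $j$ immersed in a sea of state 1. This is surprising, since a balanced mixture contains no dilute impurities and its ground state is paired.

We derive this description from the many-body Schrödinger equation. We prove that the whole depletion spectrum is that of independent polarons, up to an error that vanishes at weak coupling. We then use perturbation theory to find the first departures from it.

Prior treatments of the mixture include a ladder approximation without vertex corrections [3] and exact sum rules [4]. The sum rules fix the mean frequency and the tail of the spectrum, but do not locate a peak. The leading term of $\omega_p$ is the familiar mean-field clock shift [5], and shifts and widths have been found in a soluble model with a minority component [6]. Rigorous results for the 2D zero-range model concern energies. Mitrouskas [7] justified the polaron energy at weak coupling for one impurity with mass ratio above 1.225, and Goto [8] proved stability for two components of equal mass. Rigorous dynamics of extended Fermi gases has been studied in mean-field and weak-potential limits [9]. To our knowledge, no earlier result controls the rf dynamics of the zero-range gas at finite density of both species.

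We use units in which $\hbar$ and the Fermi energy and wavevector of state 1 equal one. The contact interaction is regularized on a square lattice of spacing $b$, in a periodic box of area $A=\ell^2$. We write $\int dx=b^2\sum_x$ and $\epsilon_k=2b^{-2}\sum_i(1-\cos bk_i)$, and denote the second quantization of a one-body operator by a hat. In the rotating frame,

$$H=T+V+\hat h,\qquad T=\hat\epsilon,\qquad V=-\sum_{\sigma<\tau}g_{\sigma\tau}\int dx\,B_{\sigma\tau}^\dagger B_{\sigma\tau},\tag{1}$$

where $B_{\sigma\tau}(x)=a_\tau(x)a_\sigma(x)$ and $\sigma,\tau\in\{1,2,3\}$. The drive, with detuning $\omega$ and Rabi frequency $\Omega$, is

$$h=-\omega|3\rangle\langle3|+\tfrac12\Omega\,(|2\rangle\langle3|+|3\rangle\langle2|).$$

The dimer binding energies $E_b^{\sigma\tau}$ fix the couplings through

$$\frac1{g_{\sigma\tau}}=\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\frac1{2\epsilon_k+E_b^{\sigma\tau}}.$$

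Put $L_{\sigma\tau}=\ln(1/E_b^{\sigma\tau})$ and $L=\min L_{\sigma\tau}$. The polaron energy $e=E_p(j,1)<0$ used in Ref. [1] solves

$$e=-\int_0^1\frac{2\,dv}{L_{1j}+\ln\big[\sqrt{(1-e/2)^2-v}+1-e/2-v/2\big]}.$$

The argument of the logarithm is at least $1/2$, so $e=O(1/L_{1j})$. At $e=0$ the logarithm averages to $1-\ln2$. Hence

$$E_p(j,1)=-2L_{1j}^{-1}+2(1-\ln2)L_{1j}^{-2}+O(L_{1j}^{-3}).\tag{2}$$

Let $F_1=\{\epsilon_k\le1\}$ and $F_2=\{\epsilon_k\le f\}$, with $0<f\le1$. These Fermi seas hold $N_1$ and $N_2$ atoms and have total kinetic energy $E_0$. The 50-50 mixture is $f=1$.

**Theorem.** *There are absolute constants $C$ and $L_0$ with the following property. Let $L\ge L_0$, $b\le1/L$, $\ell\ge L$ and $|\omega|,|\Omega|\le L^{-2/3}$. Let the initial state have $N_1$, $N_2$ and $0$ atoms in states 1, 2 and 3, with*

$$\langle T+V\rangle\le E_0+L^{-2/3}N_1 .$$

*Then, for all $t\ge0$ and with $\Omega_R^2=\Omega^2+(\omega-\omega_p)^2$,*

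$$\left|\frac{\langle N_3\rangle_t}{N_2}-\frac{\Omega^2}{\Omega_R^2}\sin^2\frac{\Omega_Rt}{2}\right|\le C\,\frac{N_1}{N_2}\,L^{-1/3}\exp\!\Big(\frac{C\,t\sqrt{\ln L}}{L}\Big).\tag{3}$$

Since $V\le0$, the energy hypothesis holds for the exact interacting ground state, whatever its pairing correlations. The constants do not depend on $b$ or $\ell$, so Eq. (3) survives the zero-range and thermodynamic limits, taken in either order at fixed coupling.

The bound is strong enough to resolve the line. Let the three $L_{\sigma\tau}$ grow with fixed ratios and $L_{12}\ne L_{13}$, so that $\omega_p$ is of order $1/L$. Apply a $\pi$ pulse of duration $t=\beta L$, with $\beta$ fixed and as large as we wish. The error in Eq. (3) is then $L^{-1/3+o(1)}$. The transfer at $\omega_p$ tends to one, and the line has width of order $|\omega_p|/\beta$. At the dimer frequency $E_b^{12}-E_b^{13}$, which is exponentially small, the limiting transfer is only $O(\beta^{-2})$.

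The proof is given in the supplementary material. It bounds the number of atoms outside a rotating Fermi sea, a strategy taken from mean-field theory [10]. The difficulty is that the interaction is singular and its leading effect must be followed for times of order $L$. We first prove an energy inequality that controls all three pair contacts. We then show that, averaged over time, the contact acts as a soft interaction with the renormalized coupling.

Equation (3) fixes the resonance only to leading order. Ordinary second-order perturbation theory, for which we claim no remainder bound, gives the next term. With $\alpha_j=1/L_{1j}$, the line is centered at

$$\omega_*=\omega_p-f\,(\alpha_2-\alpha_3)(3\alpha_2-\alpha_3).\tag{4}$$

For the 50-50 mixture its half width at zero temperature is

$$\Gamma=\Big(\pi-\frac8\pi\Big)(\alpha_2-\alpha_3)^2\simeq0.149\,\omega_p^2.\tag{5}$$

Noninteracting polarons therefore miss a relative shift of $-f(3\alpha_2-\alpha_3)/2$. This shift is linear in the concentration and can be measured by varying the population imbalance at fixed $E_F$.

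These results are for a uniform, strictly 2D gas at weak coupling. The near-resonance data of Ref. [1] were taken in a trap, with $L_{12}$ between about 0.9 and 1.5. There, Eq. (3) gives no useful numerical bound and the expansion behind Eq. (4) is unreliable. We do not claim to explain the numerical agreement found at those couplings.

In summary, the polaron description of the rf spectrum is asymptotically exact for the interacting 2D mixture, including the balanced case and beyond linear response. At second order, the line acquires a concentration-dependent shift and a finite width.

---

# Supplementary Material

*We prove Eq. (3) and derive Eqs. (4) and (5).*

In §I we obtain bounds that follow from energy conservation. In §II we use them to control the dynamics. The perturbative calculation in §III is independent of the proof.

## I. Energy bounds for the three-component gas

Set

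$$\alpha=1/L,\qquad\delta=\alpha^{1/3},\qquad w=\alpha^8,\qquad r=\alpha^{108}.$$

We write $X\lesssim Y$ for $X\le CY$ with an absolute constant $C$, and take $L_0$ large. The state at time $t$ is $\psi$. Mixed states are included by purification.

For a family $\Phi(x)$ of vectors with spin labels, let $\|\Phi\|^2=A^{-1}\sum_{\rm spins}\int dx\,\|\Phi(x)\|^2$, with inner product $(\cdot,\cdot)$. Pair labels are antisymmetric and are summed over $\sigma<\tau$. The contact amplitude is

$$\xi_{\sigma\tau}(x)=g_{\sigma\tau}B_{\sigma\tau}(x)\psi .$$

A *field* is an operator $c(x)=\sum_\sigma\int dy\,G_\sigma(x-y)a_\sigma(y)$, and its *symbol* is the Fourier transform of $G$. The operator norm of $c(x)$ is $\|G\|_2$. We denote by $|c|$ the larger of $\|G\|_2$ and the supremum of the symbol.

A superscript $s$ multiplies a symbol by $e^{-s\epsilon_k}$, and $B^s_{\sigma\tau}=a^s_\tau a^s_\sigma$. The kernel $G_s$ of $a^s$ is the lattice heat kernel. It is nonnegative, has integral one and has second moment at most $4s$. Also,

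$$\rho(s):=\|G_s\|_2^2=A^{-1}\sum_ke^{-2s\epsilon_k}\lesssim1+1/s .$$

In particular, $\|B^s\psi\|\lesssim s^{-1/2}$ for $s\le1$.

Define the running couplings by

$$\frac1{u_{\sigma\tau}(s)}=\frac1{g_{\sigma\tau}}-\int_0^s\rho(\theta)\,d\theta .$$

If $\rho_\infty$ is the infinite-volume value of $\rho$, then $1/g=\int_0^\infty\rho_\infty(s)e^{-sE_b}ds$. For $s\ge1$ we have $\rho_\infty=(8\pi s)^{-1}[1+O(b^2/s)]$. For $s\le1$, comparing the Riemann sum with its integral gives $|\rho-\rho_\infty|\lesssim s^{-1/2}$. Thus

$$\frac1{u_{\sigma\tau}(s)}=\frac{L_{\sigma\tau}}{8\pi}+\int_s^1\rho\,d\theta+O(1),\qquad 0<s\le1.\tag{S1}$$

The following inequality plays the role of Dyson's lemma for repulsive gases [11]. Completing a square in Fock space is an idea also used in Ref. [12].

**Lemma 1.** *Let $K_s=A^{-1}\sum_{k\sigma}\epsilon_ke^{-2s\epsilon_k}\langle n_{k\sigma}\rangle$. For every state and $0<s\le1$,*

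$$\frac{\langle T+V\rangle}A\ge K_s+\sum_{\sigma<\tau}\Big(\frac1{u_{\sigma\tau}(s)}-C\Big)\|\xi_{\sigma\tau}\|^2-2\,\mathrm{Re}\,(\xi,B^s\psi).$$

*Proof.* Let a dot denote $\partial_\theta$, and put $\zeta^\theta_\sigma(x)=\sum_{\tau\ne\sigma}a^{\theta\dagger}_\tau(x)\xi_{\sigma\tau}(x)$. Then

$$\frac{\langle T\rangle}A-K_s=2\int_0^s\|\dot a^\theta\psi\|^2d\theta,\qquad(\xi,B^0\psi-B^s\psi)=-\int_0^s(\zeta^\theta,\dot a^\theta\psi)\,d\theta .$$

Completing the square gives

$$\frac{\langle T\rangle}A-K_s\ge2\,\mathrm{Re}\,(\xi,B^0\psi-B^s\psi)-\frac12\int_0^s\|\zeta^\theta\|^2d\theta.\tag{S2}$$

Fix $x$ and $\sigma$. Regard the label $\tau\neq\sigma$ as an auxiliary spin $\tfrac12$, so that the $\xi_{\sigma\tau}(x)$ form one vector $\Xi$. Anticommutation gives

$$\int_0^s\|\zeta_\sigma^\theta(x)\|^2d\theta=\|\Xi\|^2\int_0^s\rho\,d\theta-\langle\Xi,X\Xi\rangle,\qquad X=\sum_i\mathcal G_i\,\mathsf P_{0i}.$$

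Here $i$ runs over the atoms not in state $\sigma$, and $\mathsf P_{0i}$ exchanges the spin of atom $i$ with the auxiliary spin. The orbital operator is

$$\mathcal G=\int_0^sd\theta\,|G_\theta(\cdot-x)\rangle\langle G_\theta(\cdot-x)| .$$

Its norm equals that of the Gram kernel $\rho((\theta+\theta')/2)\lesssim1/(\theta+\theta')$ on $L^2(0,s)$. Hilbert's inequality gives $\|\mathcal G\|\lesssim1$.

Write $\mathcal G=\int_0^{\|\mathcal G\|}\Pi^\lambda d\lambda$, where $\Pi^\lambda$ projects onto the eigenvalues above $\lambda$. On the subspace where $n$ given atoms lie in the range of $\Pi^\lambda$ and have total spin $S\le n/2$,

$$\sum_i\Pi_i^\lambda\mathsf P_{0i}=\frac n2+2\,\mathbf S_0\cdot\mathbf S\ge\frac n2-(S+1)\ge-1 .$$

Hence $X\ge-C$, however many atoms are present.

Each pair occurs twice in the sum over $\sigma$. The last term of Eq. (S2) is therefore at least $-(\int_0^s\rho+C)\|\xi\|^2$. Adding $\langle V\rangle/A=-(\xi,B^0\psi)=-\sum\|\xi_{\sigma\tau}\|^2/g_{\sigma\tau}$ proves the lemma. ∎

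Lemma 1 requires only $b\le1\le\ell$ and holds at any density. Taking $s=1$ and the energy unit $e^{L_0}\max E_b^{\sigma\tau}$ gives $T+V\ge-C\max E_b^{\sigma\tau}\,\hat N$. This extends the 2D stability bound of Ref. [8] to three components, with a constant that is not sharp.

From now on $u_{\sigma\tau}=u_{\sigma\tau}(r)$. Define

$$m=-\frac{N_1}A\,\mathrm{diag}(0,u_{12},u_{13}),\qquad U(t)=e^{-i(h+m)t}.$$

Equations (2) and (S1), with $N_1/A=1/4\pi+O(\alpha)$, give

$$u_{\sigma\tau}\lesssim\alpha,\qquad m_{jj}=E_p(j,1)+O(\alpha^2\ln L)\quad(j=2,3).\tag{S3}$$

The rotating Fermi sea is the one-body projection

$$P(t)=U(t)\big(1_{F_1}|1\rangle\langle1|+1_{F_2}|2\rangle\langle2|\big)U(t)^\dagger .$$

Split $a=p+q$, with $p=Pa$ and $q=(1-P)a$. Then $|p|\lesssim1$. The operators $p^\dagger$ and $q$ annihilate excitations of the sea and anticommute with each other. Since $\mathrm{tr}\,P=N_1+N_2$, particles and holes have the same density,

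$$\mathcal N=\|q\psi\|^2=\|p^\dagger\psi\|^2\lesssim1 .$$

We put $\mathcal E=\mathcal N+\delta$.

**Lemma 2.** *Initially, $\mathcal N(0)\lesssim\delta$. At all times, and for $s\le1$,*

$$\|(a-a^s)\psi\|\lesssim s^{1/4},\qquad\|\xi\|^2\lesssim\alpha\mathcal E,\qquad\|q^rq^r\psi\|^2\lesssim\mathcal E\ln L .$$

*Proof.* The energy $\langle H\rangle$ is conserved and $\|h\|\lesssim\delta^2$. Lemma 1 and Eq. (S1) therefore give

$$K_s+\frac L{16\pi}\|\xi\|^2\le\frac{E_0}A+C\delta^2+2\|\xi\|\,\|B^s\psi\|.\tag{S4}$$

Taking $s=1$ shows $\|\xi\|\lesssim1$, and then $K_s\lesssim s^{-1/2}$ for all $s\le1$. The first bound follows from

$$\|(a-a^s)\psi\|^2\le A^{-1}\sum_{k\sigma}(1-e^{-2s\epsilon_k})\langle n_{k\sigma}\rangle=2\int_0^sK_\theta\,d\theta\lesssim s^{1/2}.\tag{S5}$$

Let $K^q=2\int_r^\infty\|\dot q^\theta\psi\|^2d\theta$ be the part of $K_r$ carried by $q$. The remaining part is at least $E_0/A-Cr-\mathcal N$. We have $\|\partial_\theta(q^\theta q^\theta)\psi\|\lesssim\theta^{-1/2}\|\dot q^\theta\psi\|$. Integrating from $r$ to 1 and using the Cauchy–Schwarz inequality,

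$$\|q^rq^r\psi\|^2\lesssim\mathcal N+K^q\ln L .$$

The other terms of $B^r\psi$ contain a factor $p$ and have norm $O(1)$. Equation (S4) at $s=r$ now yields

$$K^q+L\|\xi\|^2\lesssim\mathcal E+\alpha K^q\ln L .$$

The last term can be absorbed on the left, which proves the other two bounds.

Consequently $\|B^r\psi\|^2\lesssim\ln L$, and Eq. (S4) gives $K_r\le E_0/A+C\delta^2$. Combine this with Eq. (S5) and the inequality $\min(\epsilon,2)\le\epsilon e^{-2r\epsilon}+2(1-e^{-2r\epsilon})$. At $t=0$ the populations are $N_1$ and $N_2$, so we may subtract the Fermi energies $\mu_1=1$ and $\mu_2=f$. We obtain

$$A^{-1}\sum_{\sigma=1,2}\sum_k\big|\min(\epsilon_k,2)-\mu_\sigma\big|\,\big|\langle n_{k\sigma}\rangle-1_{F_\sigma}(k)\big|\lesssim\delta^2 .$$

Only $O(\delta A)$ levels lie within $\delta$ of a Fermi energy. The others contribute $O(\delta^2/\delta)$ to $\mathcal N(0)$. ∎

## II. Time evolution during the rf pulse

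We begin with estimates that are uniform in the area. The first uses the anticommutator method of Ref. [12].

**Lemma 3.** *(i) If $M(x)$ is a product of three fields or adjoints of fields, then $\|\int v(x)M(x)\,dx\|\lesssim\|v\|_2\prod|c_j|$.*

*(ii) If $X=A^{-1}\int c_1^\dagger c_2^\dagger c_3c_4\,dx$, then $|\langle X\rangle|\lesssim\prod|c_j|$ and $|\langle[X,V]\rangle|\lesssim\|\xi\|\prod|c_j|$.*

*Proof.* For $D=\int vM$ we use $D^\dagger D\le\{D,D^\dagger\}$. Moving the factors at $x'$ to the left gives

$$\{M(x),M^\dagger(x')\}=\sum\pm\,\kappa(x-x')\,M'(x')^\dagger M''(x).\tag{S6}$$

Here $\kappa$ is a product of one, two or three anticommutators, and $M',M''$ contain the remaining factors. The term with no anticommutator cancels because $M$ is odd.

The anticommutator of two fields has $L^2$ norm, supremum and symbol all bounded by $|c||c'|$. A product of two or three of them is thus bounded in $L^1$. In every case, convolution with $\kappa$ is bounded on $L^2$ by the product of the corresponding $|c_j|$. This proves (i).

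The first bound in (ii) is immediate. For the second, normal order $XV$ and $VX$ with respect to the empty state. The uncontracted terms cancel. Up to signs and spin sums, $XV$ leaves

$$(a\psi,D\xi)\quad\text{with}\quad D(y)=\int dx\,G_4(x-y)\,c_1^\dagger c_2^\dagger c_3(x),\tag{S7}$$

the same term with $3\leftrightarrow4$, and the double contraction

$$\big(c_2c_1\psi,\,(G_3G_4)*\xi\big).\tag{S8}$$

Here $G_j$ is the kernel of $c_j$. The terms from $VX$ are the complex conjugates of those for $X^\dagger$. Now use (i), $\|a\psi\|\lesssim1$ and $\|G_3G_4\|_1\le|c_3||c_4|$. ∎

The next lemma replaces the contact amplitude by a soft one.

**Lemma 4.** *Let $W=c_2c_1$, where the symbols of the fields and their time derivatives are $O(e^{-w\epsilon_k})$. For each pair $\sigma\tau$,*

$$\Big|\int_0^t\big(W\psi,\ \xi_{\sigma\tau}-u_{\sigma\tau}B^r_{\sigma\tau}\psi\big)\,dt'\Big|\lesssim\alpha^2(1+t).$$

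*Proof.* Put $R=w^{-2}$. Then $|c_1||c_2|\lesssim R$, even if one symbol is multiplied by $|k|$ or $\epsilon_k$. We differentiate the expectation of

$$Z=\int_0^rds\,A^{-1}\!\int dx\,W^\dagger(x)B^s_{\sigma\tau}(x),\qquad i\frac{d\langle Z\rangle}{dt}=\langle[Z,H]\rangle+i\langle\partial_tZ\rangle .$$

Because $\|B^s\psi\|\lesssim s^{-1/2}$, the quantities $\langle Z\rangle$, $\langle\partial_tZ\rangle$ and $\langle[Z,\hat h]\rangle$ are $O(Rr^{1/2})$. So is the term in which $T$ is commuted with $W^\dagger$. Since $[B^s,T]=-\partial_sB^s$, the other kinetic term is exactly

$$(W\psi,\ \xi_{\sigma\tau}/g_{\sigma\tau}-B^r_{\sigma\tau}\psi).$$

At fixed $s$, the commutator with $V$ gives four types of term.

*Both fields of $B^s$ contracted.* This term is $-(W\psi,G_s^2*\xi_{\sigma\tau})$. Translating $W\psi$ by $z$ changes it by $O(R|z|)$ in norm. Also $G_s\lesssim1/s$, so $\int|z|G_s^2\,dz\lesssim s^{-1/2}$. The term therefore equals $-\rho(s)(W\psi,\xi_{\sigma\tau})+O(Rs^{-1/2})$.

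*One field of $B^s$ contracted.* In Eq. (S7), $\|D(y)\|\lesssim\|G_s\|_1R\,\rho(s)^{1/2}\lesssim Rs^{-1/2}$.

*Both fields of $W^\dagger$ contracted.* By Eq. (S8), this term is $O(R\|B^s\psi\|)=O(Rs^{-1/2})$.

*One field of $W^\dagger$ contracted.* This term has the form $(\xi,Da\psi)$, with

$$D(y)=\int dx\,\overline{G_1}(x-y)\,c_2^\dagger(x)B^s(x).$$

Split $a=a^\theta+(a-a^\theta)$ at $\theta=s^{2/3}$. Lemmas 2 and 3(i) give

$$\|D(a-a^\theta)\psi\|\lesssim Rs^{-1}\theta^{1/4}=Rs^{-5/6}.$$

For the other part, write $Da^\theta=-a^\theta D+\{a^\theta,D\}$. Plancherel's theorem gives $\|D\psi\|\lesssim Rs^{-1/2}$, so $\|a^\theta D\psi\|\lesssim R\theta^{-1/2}s^{-1/2}=Rs^{-5/6}$. The anticommutator is a convolution of $B^s$ with a kernel of $L^1$ norm $O(R)$, and contributes $O(Rs^{-1/2})$.

All errors are integrable in $s$. Collecting terms,

$$i\frac{d\langle Z\rangle}{dt}=\big(W\psi,\ \xi_{\sigma\tau}/u_{\sigma\tau}-B^r_{\sigma\tau}\psi\big)+O(Rr^{1/6}).$$

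Since $Rr^{1/6}=\alpha^2$, multiplying by $u_{\sigma\tau}$ and integrating proves the lemma. ∎

The soft interaction can create or destroy four excitations at once. The next lemma shows that these processes average out.

**Lemma 5.** *Let $X=A^{-1}\int c_1^\dagger c_2^\dagger c_3c_4\,dx$. Suppose that $c_1,c_2$ are linear in $p$, with bounded symbols, and that $c_3,c_4$ are linear in $q$, with symbols $O(e^{-r\epsilon_k})$. Suppose the time derivatives of the symbols obey the same bounds with a factor $\delta^2$. Then*

$$\Big|\int_0^t\langle X\rangle\,dt'\Big|\lesssim\frac1\delta+\int_0^t\mathcal E\,dt' .$$

*Proof.* Write $X=X^<+X^>$, where in $X^<$ both $c_3$ and $c_4$ are restricted to $\epsilon_k\le4$. Define

$$Y^>=\int_0^\infty ds\,e^{sT}X^>e^{-sT},\qquad Y^<=\int_0^\infty d\theta\,e^{-\delta\theta}e^{i\theta T}X^<e^{-i\theta T}.$$

Then

$$X^>=-[T,Y^>],\qquad X^<=\delta Y^<-i[T,Y^<].\tag{S9}$$

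In $Y^>$, each hole field has $|c|\lesssim e^s$. One particle field has $|c|\lesssim e^{-3s}[1+(s+r)^{-1/2}]$, and the other has $|c|\lesssim1+(s+r)^{-1/2}$. The integral of $\prod|c_j|$ is therefore $O(\ln L)$. For $Y^<$ it is $O(1/\delta)$.

For either operator, Lemma 3(ii) gives $|\langle Y\rangle|\lesssim1/\delta$ and

$$\Big|\frac{d\langle Y\rangle}{dt}-i\langle[T,Y]\rangle\Big|\lesssim\frac{\|\xi\|+\delta^2}\delta\lesssim\mathcal E.\tag{S10}$$

The last step uses Lemma 2 and $\alpha=\delta^3$. By Eqs. (S9) and (S10), it remains to prove $|\langle\delta Y^<\rangle|\lesssim\mathcal E$.

Take out the last field and write $\delta Y^<=A^{-1}\sum_\sigma\int dy\,D_\sigma(y)q_\sigma(y)$. Each $D$ is cubic in annihilators of excitations, and

$$|\langle\delta Y^<\rangle|^2\le\mathcal N\,A^{-1}\sum_\sigma\int dy\,\langle\{D_\sigma(y),D_\sigma^\dagger(y)\}\rangle .$$

Expand the anticommutator by Eq. (S6), for each pair of times $\theta,\theta'$. The $y$ integral supplies one more kernel $\kappa_0(x-x')$, with $\|\kappa_0\|_2\lesssim1$. Free evolution changes only the phases of the symbols, so $\|\kappa_0\kappa\|_1\lesssim1$ uniformly in $\theta,\theta'$.

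If operators remain in Eq. (S6), then $M'$ and $M''$ are nonempty products of bounded annihilators of excitations. Such terms are $O(\mathcal N)$.

In the fully contracted terms the time integrals can be done. They are bounded by a constant times

$$A^{-3}\sum_{k+k'=l+l'}\frac{\delta^2}{\delta^2+\Delta^2},\qquad\Delta=\epsilon_l+\epsilon_{l'}-\epsilon_k-\epsilon_{k'},$$

with all four energies at most 4. At fixed $k,k'$,

$$\Delta=2\,\big|l-\tfrac12(k+k')\big|^2-\tfrac12|k-k'|^2+O(b^2).$$

For $z\ge\delta$, the condition $|\Delta|\le z$ confines $l$ to an annulus or disc containing $O(Az)$ momenta. The sum is thus $O(\delta)$, and $|\langle\delta Y^<\rangle|^2\lesssim\mathcal N(\mathcal N+\delta)$. ∎

**Proof of the theorem.** Consider one-body observables

$$J(t)=1_{F_1}\,j_1\ \oplus\ 1_{F_2}\,j(t),\qquad j(t)=U(t)j(0)U(t)^\dagger .$$

Here $j_1$ is a real number acting on state 1, and $j$ is a Hermitian matrix acting on states 2 and 3. Both have norm at most one. We claim that

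$$\frac{|\langle\hat J\rangle_t-\langle\hat J\rangle_0|}A\lesssim\delta^2+\alpha\sqrt{\ln L}\int_0^t\mathcal E\,dt'.\tag{S11}$$

The exact equation of motion is $d\langle\hat J\rangle/dt=i\langle[V-\hat m,\hat J]\rangle$. Put

$$O^s_{\sigma\tau}=[B^s_{\sigma\tau},\hat J]=(Ja^s)_\tau a^s_\sigma+a^s_\tau(Ja^s)_\sigma ,$$

so that $i\langle[V,\hat J]\rangle/A=-2\,\mathrm{Im}\,(O^0\psi,\xi)$. Since $|Ja|\lesssim1$, Lemma 2 gives $\|(O^s-O^0)\psi\|\lesssim s^{1/4}$.

We replace $O^0$ by $O^w$, apply Lemma 4, and then replace $O^w$ by $O^r$. The result is

$$\frac{\langle\hat J\rangle_t-\langle\hat J\rangle_0}A=\frac iA\int_0^t\langle[V_r-\hat m,\hat J]\rangle\,dt'+O\big(\alpha^2(1+t)\big),\tag{S12}$$

where $V_r=-\sum_{\sigma<\tau}u_{\sigma\tau}\int B^{r\dagger}_{\sigma\tau}B^r_{\sigma\tau}\,dx$. Next we normal order $[V_r,\hat J]$ with respect to the sea $P(t)$. Every term has a coefficient $O(\alpha)$.

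*Quartic terms.* Terms with four annihilators or four creators of excitations are covered by Lemma 5. Its hypothesis on time derivatives holds because $\|h+m\|\lesssim\delta^2$. They contribute $O(\delta^2+\alpha\int\mathcal E)$ to Eq. (S12).

Every other quartic term is an inner product of two nonempty products of annihilators of excitations acting on $\psi$. A product containing at most one unbounded factor $q^r$ has norm $O(\mathcal N^{1/2})$, since that factor can be applied first. The field $Ja^r$ is bounded, so at most one of the two products contains two such factors. By Lemma 2, that product has norm $O(\sqrt{\mathcal E\ln L})$. These terms are therefore $O(\alpha\mathcal E\sqrt{\ln L})$.

*Contracted terms.* Here the smoothing may be dropped, at a cost $O(\alpha r^{1/4})$. Let $\gamma_{\sigma\tau}(k)=\langle a^\dagger_{k\tau}a_{k\sigma}\rangle$. By Wick's theorem, these terms are the first-order Taylor polynomial, about $\gamma=P$, of the Hartree–Fock expression

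$$\Phi(\gamma)=\frac iA\sum_k\mathrm{tr}\big(\Sigma\,[J(k),\gamma(k)]\big),$$

where $\Sigma$ is the Hartree–Fock self-energy of $\gamma$.

The number $N_1$ is fixed, so only the block of states 2 and 3 contributes. On this block let $n=A^{-1}\sum_k\gamma(k)$ and $n^<=A^{-1}\sum_{k\in F_2}\gamma(k)$. Then $\Sigma=m+u_{23}(n-\mathrm{tr}\,n)$. Using $\mathrm{tr}(n^<[j,n^<])=0$, we find

$$\Phi=i\,\mathrm{tr}\big(m[j,n^<]\big)+iu_{23}\,\mathrm{tr}\big((n-n^<)[j,n^<]\big).$$

The first term is linear in $\gamma$ and exactly cancels the $\hat m$ term in Eq. (S12). The matrix $n-n^<$ vanishes at $\gamma=P$ and has norm at most $\mathcal N$ in the state $\psi$. The linearization of the second term is thus $O(\alpha\mathcal N)$. This proves Eq. (S11).

Now choose $J=P$, for which $\langle\hat P\rangle=N_1+N_2-A\mathcal N$. Lemma 2 and Grönwall's inequality give

$$\mathcal E(t)\lesssim\delta\exp\big(C\alpha t\sqrt{\ln L}\big).\tag{S13}$$

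The right side of Eq. (S11) then obeys the same bound.

Finally, fix the pulse duration $t$ and choose $j_1=0$ and $j(0)=U(t)^\dagger|3\rangle\langle3|U(t)$. Then

$$\langle\hat J\rangle_t=\langle N_3\rangle_t+O(A\mathcal N(t)),\qquad\langle\hat J\rangle_0=N_2\,|\langle3|U(t)|2\rangle|^2+O(A\mathcal N(0)).$$

The probability $|\langle3|U(t)|2\rangle|^2$ is the Rabi formula with resonance at $m_{33}-m_{22}$. By Eq. (S3), moving the resonance to $\omega_p$ changes it by $O(t\alpha^2\ln L)$, which is within the bound (S13). Since $A\lesssim N_1$, Eq. (3) follows. ∎

## III. Shift and width at second order

This section uses perturbation theory about the normal state, in linear response and in the thermodynamic limit. We take the three couplings to be of the same order. Pairing corrections are exponentially small in $L$ and are omitted. We use $\epsilon_k=k^2$ and a cutoff $\Lambda$ on relative momenta, so that

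$$\bar g_j:=\frac{g_{1j}}{8\pi}=\alpha_j-\alpha_j^2\ln(2\Lambda^2)+\dots$$

Let $S^\dagger=\int a_3^\dagger a_2\,dx$. The spectrum is that of the state $\chi=S^\dagger\psi/\sqrt{N_2}$, and

$$[T+V,S^\dagger]=(g_{12}-g_{13})\int dx\,n_1\,a_3^\dagger a_2 .$$

Projection onto $\chi$ [13] writes the response as $1/[z-\omega_1-M(z)]$. The first moment is $\omega_1=(g_{12}-g_{13})\langle\int n_1n_2\rangle/N_2$ [4], and we evaluate this expectation to first order in $g_{12}$.

At lowest order, $M$ describes an rf transition accompanied by a particle-hole pair in state 1. The other zero-momentum $2\to3$ excitations couple to $\chi$ only at second order. They are displaced from the line by the exchange energy $g_{23}N_2/A$, and so enter at third order. The pole is therefore at

$$z_*=2(\bar g_2-\bar g_3)+4\bar g_2(\bar g_2-\bar g_3)I_B-2(\bar g_2-\bar g_3)^2I_U,\tag{S14}$$

where

$$I_U=\frac2{\pi^3f}\int_{F_1}\!d^2k\int_{F_2}\!d^2k'\int d^2l\;\frac{1-1_{F_1}(l)}{\Delta-i0},\qquad\Delta=2(l-k)\cdot(l-k').$$

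The integral $I_B$ has the additional factor $1-1_{F_2}(l')$, with $l'=k+k'-l$. This factor is absent from $I_U$ because state 3 is empty.

Expand the Pauli factors, using principal values for the real parts. The term containing both indicator functions vanishes, since it is odd under $(k,k')\leftrightarrow(l,l')$. The term containing neither is the average of $\ln(4\Lambda^2/|k-k'|^2)$. The average of $\ln|k-k'|^2$ over $k\in F_1$ is $k'^2-1$, so this term equals

$$\ln(2\Lambda^2)+\ln2+1-f/2 .$$

For the remaining terms, let $Q=|l-k|$ and let $y$ be the component of $l$ along $l-k$. Then

$$\int_{F_2}\frac{d^2k'}{\Delta-i0}=\frac\pi Q\Big[y-\mathrm{sgn}(y)\sqrt{(y^2-f)_+}+i\sqrt{(f-y^2)_+}\Big].$$

Describe the oriented line through $k$ and $l$ by its angle $\varphi$ and its signed distance $\eta$ from the origin. If $y_0<y$ are the positions of $k$ and $l$ on it, then $d^2k\,d^2l=Q\,d\varphi\,d\eta\,dy_0\,dy$, and the factor $Q$ cancels. The term with $1_{F_1}(l)$ becomes

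$$\frac{16}{\pi f}\int_0^1dy\,y\sqrt{1-y^2}\,\Big[y-\sqrt{(y^2-f)_+}\Big]=\frac{1-(1-f)^2}f=2-f .$$

Exchanging the two species gives the term with $1_{F_2}(l')$,

$$\frac{16}{\pi f}\int_0^{\sqrt f}dy\,y^2\sqrt{f-y^2}=f .$$

With $c_0=1-\ln2$, we obtain

$$I_B=\ln(2\Lambda^2)-c_0-\frac f2,\qquad\mathrm{Re}\,I_U=\ln(2\Lambda^2)-c_0+\frac f2.\tag{S15}$$

For $f=1$, put $c=\sqrt{1-\eta^2}$. The conditions $k\in F_1$ and $l\notin F_1$ become $|y_0|<c<y$, so

$$\mathrm{Im}\,I_U=\frac4\pi\int_{-1}^1d\eta\;2c\int_c^1dy\,\sqrt{1-y^2}=\frac\pi2-\frac4\pi.\tag{S16}$$

The integral $I_B$ also determines the second-order ground-state energy, which is known [14] and provides a check. At $f=1$, Eq. (S15) gives the energy per atom

$$\frac12\Big[1-\frac1{\ln k_Fa_{2D}}+\frac{3-4\ln2}{4\ln^2k_Fa_{2D}}\Big],\qquad\ln k_Fa_{2D}=\frac{L_{12}+\ln2}2,$$

which is the standard result.

When Eq. (S15) is inserted in Eq. (S14), the cutoff cancels and

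$$\mathrm{Re}\,z_*=2(\alpha_2-\alpha_3)-2c_0(\alpha_2^2-\alpha_3^2)-f(\alpha_2-\alpha_3)(3\alpha_2-\alpha_3).$$

By Eq. (2), the first two terms equal $\omega_p$ to this order, which gives Eq. (4). Equation (S16) gives $\Gamma=-\mathrm{Im}\,z_*=(\pi-8/\pi)(\alpha_2-\alpha_3)^2$, which is Eq. (5). The correction and the width both vanish at $\alpha_2=\alpha_3$, as the symmetry between states 2 and 3 requires.

## References

[1] Y. Zhang, W. Ong, I. Arakelyan, and J. E. Thomas, Phys. Rev. Lett. **108**, 235302 (2012); arXiv:1201.3560.

[2] F. Chevy, Phys. Rev. A **74**, 063628 (2006); S. Zöllner, G. M. Bruun, and C. J. Pethick, arXiv:1011.3729; M. M. Parish, Phys. Rev. A **83**, 051603(R) (2011).

[3] V. Pietilä, arXiv:1203.6054.

[4] C. Langmack, M. Barth, W. Zwerger, and E. Braaten, arXiv:1111.0999; M. Punk and W. Zwerger, Phys. Rev. Lett. **99**, 170404 (2007); G. Baym, C. J. Pethick, Z. Yu, and M. W. Zwierlein, Phys. Rev. Lett. **99**, 190407 (2007).

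[5] S. Gupta *et al.*, Science **300**, 1723 (2003); M. W. Zwierlein, Z. Hadzibabic, S. Gupta, and W. Ketterle, Phys. Rev. Lett. **91**, 250404 (2003).

[6] G. M. Bruun, C. J. Pethick, and Z. Yu, arXiv:1001.4143.

[7] D. Mitrouskas, arXiv:2012.09621. See also M. Griesemer and U. Linden, arXiv:1709.02691.

[8] Y. Goto, arXiv:2612.22150.

[9] L. Fresta, M. Porta, and B. Schlein, arXiv:2204.07222 and arXiv:2409.14841; P. S. Madsen, P. T. Nam, H. Spohn, and M.-B. Tran, arXiv:2605.13499.

[10] N. Benedikter, M. Porta, and B. Schlein, Commun. Math. Phys. **331**, 1087 (2014); S. Petrat and P. Pickl, Math. Phys. Anal. Geom. **19**, 3 (2016).

[11] E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[12] M. R. Christiansen, C. Hainzl, and P. T. Nam, *The correlation energy of the electron gas in the mean-field regime* (2024); E. L. Giacomelli, C. Hainzl, P. T. Nam, and R. Seiringer, *The Huang–Yang conjecture for the low-density Fermi gas* (2025).

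[13] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[14] P. Bloom, Phys. Rev. B **12**, 125 (1975); J. R. Engelbrecht, M. Randeria, and L. Zhang, Phys. Rev. B **45**, 10135 (1992); C. Hainzl, F. Saxler, and R. Seiringer, arXiv:2606.03356.
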